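\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,color,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.92,0.92,0.89}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Riemann--Hilbert Problem}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathbf e}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
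\DeclareMathOperator*{\res}{res}

\title{\bf Correlators and isomonodromic tau functions of the Kontsevich--Penner model: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the closed formul\ae\ of Bertola and Ruzza for all correlators of the Kontsevich--Penner matrix integral, for every value of the Penner parameter. Starting from the Wronskian form of the integral, the proof consists of Lagrange interpolation, a telescoping sum and a change of variables in a double integral. It uses no Riemann--Hilbert problem, integrable hierarchy or free fermions. We also reprove, by Liouville's theorem, their identification of the integral with an isomonodromic tau function, and we verify algebraically that the limiting isomonodromic tau function has the same correlators as the matrix model.
\end{abstract}

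\tableofcontents

\section{Introduction and results}

\subsection{The matrix integral and its correlators}

Let $Y=\diag(y_1,\dots,y_n)$ with $\mathrm{Re}\,y_j>0$. The \emph{Kontsevich--Penner integral} is the following integral over hermitian matrices of size $n$:
\begin{equation}\label{Zn}
\cZ_n(Y):=\frac{\det(\ii Y)^N}{\int_{H_n}\e^{-\Tr YM^2}\dd M}\int_{H_n}\frac{\e^{\Tr(\frac{\ii}{3}M^3-YM^2)}}{\det(M+\ii Y)^N}\,\dd M .
\end{equation}
Here $N$ is a nonnegative integer; Theorem \ref{thmA} and its proof hold for all $N\in\C$, with principal branches. There is a unique power series $\cZ(\T)$ in $\T=(T_1,T_2,\dots)$ which gives, for every $n$, the expansion of $\cZ_n(Y)$ for large $Y$ under the substitution $T_k=\frac1k\Tr Y^{-k}$. This is well known \cite{Ko92,KMMMZ}, and it also follows from the proof below.

In the variables $t_k=(-1)^kk!!\,2^{-k/3}T_k$, the \emph{correlators} are
\[
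\bigl\langle\tau_{\frac{d_1}2}\cdots\tau_{\frac{d_n}2}\bigr\rangle:=\pa_{t_{d_1+1}}\cdots\pa_{t_{d_n+1}}\log\cZ\,\big|_{\T=0}.
\]
For $N=0$ they are the intersection numbers of psi classes \cite{Ko92}. Their interpretation as refined open intersection numbers was conjectured in \cite{ABT}; see also \cite{Wa25}. We do not use it. The correlators are collected in the \emph{correlation functions}
\begin{equation}\label{Sn}
S_n(\la_1,\dots,\la_n):=\sum_{d_1,\dots,d_n\ge0}\Bigl\langle\prod_{i=1}^n\frac{(-1)^{d_i+1}(d_i+1)!!}{2^{\frac{d_i+1}3}\la_i^{\frac{d_i}2+1}}\tau_{\frac{d_i}2}\Bigr\rangle
=\nabla(y_1)\cdots\nabla(y_n)\log\cZ\,\big|_{\T=0},
\end{equation}
where $\nabla(y):=\sum_{k\ge1}y^{-k-1}\pa_{T_k}$. Throughout the paper $\la=y^2$ and $\la_i=y_i^2$.

For $a,b\in\{0,\pm1\}$ put $d=a-b$ and $\sigma=2N+a+b$, and define $P^k_{a,b}$ by
\begin{equation}\label{defP}
\begin{aligned}
\sum_{m\ge0}\frac{P^{2m}_{a,b}\,Z^m}{(\frac{d+1}2)_{3m}}&=\e^{\frac Z3}\,{}_2F_2\Bigl(\tfrac{1-\sigma}2,\tfrac{1+\sigma}2;\tfrac12,\tfrac{d+1}2;-\tfrac Z4\Bigr),\\
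\sum_{m\ge0}\frac{P^{2m+1}_{a,b}\,Z^m}{(\frac{d+2}2)_{3m+1}}&=-\frac\sigma2\,\e^{\frac Z3}\,{}_2F_2\Bigl(1-\tfrac\sigma2,1+\tfrac\sigma2;\tfrac32,\tfrac{d+2}2;-\tfrac Z4\Bigr),
\end{aligned}
\end{equation}
where $(s)_m$ is the rising factorial. The $P^k_{a,b}$ are polynomials in $\sigma$ and $d$, which fixes their meaning for $d=-1,-2$. Set
\begin{equation}\label{defA}
\cP_{a,b}:=y^{b-a}\sum_{k\ge0}P^k_{a,b}\,y^{-3k},\qquad
A(\la):=\begin{bmatrix}
N\cP_{1,-1}&\cP_{-1,-1}&\cP_{0,-1}\\
N\cP_{1,0}&\cP_{-1,0}&\cP_{0,0}\\
N\cP_{1,1}&\cP_{-1,1}&\cP_{0,1}
\end{bmatrix}.
\end{equation}
Our main purpose is a simple proof of the main result of Bertola and Ruzza.

\begin{shaded}
\begin{theorem}[{\cite[Theorem 1.6]{BR}}]\label{thmA}
We have
\begin{equation}\label{onepoint}
S_1(\la)=-\sum_{g\ge1}\frac{2}{3g+2}P^{g+1}_{0,0}\,\la^{-\frac{3g+1}2}
\end{equation}
and, for $n\ge2$,
\begin{equation}\label{npoint}
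S_n(\la_1,\dots,\la_n)=-\frac1n\sum_{i\in\mathfrak S_n}\frac{\Tr\bigl(A(\la_{i_1})\cdots A(\la_{i_n})\bigr)}{(\la_{i_1}-\la_{i_2})\cdots(\la_{i_n}-\la_{i_1})}-\frac{\delta_{n,2}}{(y_1-y_2)^2}.
\end{equation}
\end{theorem}
\end{shaded}

An identity such as \eqref{npoint} is read one homogeneous component at a time. Each component is an identity between rational functions.

\subsection{The isomonodromic tau function}\label{introiso}

Consider the \emph{bare system}
\begin{equation}\label{bare}
\pa_\la\Psi=\cA\Psi,\qquad \cA:=\begin{bmatrix}0&1&0\\0&0&1\\N&\la&0\end{bmatrix}.
\end{equation}
It has a formal solution $\la^SG\,\Phi_0\,\la^L\e^\vartheta$, where $\Phi_0=\one+\cO(y^{-1})$ is a series in $y^{-1}$ and
\begin{gather*}
S=\diag(-\tfrac12,-\tfrac12,0),\qquad L=\diag(\tfrac12-N,\tfrac N2+\tfrac14,\tfrac N2+\tfrac14),\\
G=\frac1{\sqrt2}\begin{bmatrix}\sqrt2&0&0\\0&1&1\\0&-1&1\end{bmatrix},\qquad \vartheta=\tfrac23y^3\diag(0,-1,1).
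\end{gather*}
Let $\Sigma$ consist of $\R_-$ and three rays from $0$, with arguments in $(-\pi,-\frac\pi3)$, $(-\frac\pi3,\frac\pi3)$ and $(\frac\pi3,\pi)$. It divides the plane into sectors $I,\dots,IV$, numbered by increasing argument, and $y$ is the principal root of $\la$. The $+$ side of an oriented ray is its left side.\footnote{To keep the labels $\pm$ of \cite[Figure 1]{BR} under this usual convention, orient the rays towards the origin.}

The tau function is defined from the Stokes data of \eqref{bare}, which the classical theory \cite{BJL,Was} describes as follows. In each of the four sectors of opening $\frac{4\pi}3$ bisected by $\arg\la=-\pi,-\frac\pi3,\frac\pi3,\pi$, exactly one solution is asymptotic to the formal solution. Let $\Psi$ be equal to these solutions in $I,\dots,IV$ respectively. Then $\Psi_+=\Psi_-\widetilde M$ on $\Sigma$, with $\widetilde M$ constant on each ray and of determinant one. On $\R_-$ it is the formal monodromy, a monomial matrix exchanging the indices $2$ and $3$. On each other ray it is unipotent and triangular for some ordering of the indices.

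Now let $y_1,\dots,y_n$ lie in either half-plane, with the $\la_j$ distinct and outside $\Sigma$. Put
\begin{equation}\label{dress}
\Pi(y):=\prod_{j=1}^n(y_j-y),\qquad D:=\diag\bigl(\Pi(0),\Pi(-y),\Pi(y)\bigr),\qquad E:=\e^\vartheta D^{-1},\qquad M:=E_-\widetilde ME_+^{-1}.
\end{equation}

\begin{problem}\label{RHP}
Find $\Gamma(\la)$, analytic outside $\Sigma$ and continuous up to the boundary of each sector, with $\Gamma_+=\Gamma_-M$ on $\Sigma$ and $\Gamma\sim\la^SG\,\Phi\,\la^L$ at infinity, for some series $\Phi=\one+\cO(y^{-1})$.
\end{problem}

By Liouville's theorem, two solutions differ by a constant left factor. In \cite{BR} this factor is fixed by a further normalization, which does not affect the definition of the tau function:
\begin{equation}\label{deftau}
\pa_{y_j}\log\tau_n:=\int_\Sigma\Tr\bigl(\Gamma_-^{-1}\,\pa_\la\Gamma_-\;\pa_{y_j}M\,M^{-1}\bigr)\frac{\dd\la}{2\pi\ii}.
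\end{equation}
Let $\phi=(\phi_1,\phi_2,\phi_3)^\top$ be the last column of $\Psi^{-1}$. Put $a_j=3$ if $\mathrm{Re}\,y_j>0$ and $a_j=2$ if $\mathrm{Re}\,y_j<0$, and
\[
W:=\det\bigl[\phi_{a_j}^{(k-1)}(\la_j)\bigr]_{j,k=1}^n,\qquad \Delta(Y):=\prod_{j<k}(y_k-y_j).
\]

\begin{shaded}
\begin{theorem}[{\cite[Theorem 1.5 and Section 2]{BR}}]\label{thmB}
Problem \ref{RHP} is solvable if and only if $W\ne0$. Up to a locally constant factor,
\begin{equation}\label{tauW}
\tau_n=\frac{W}{\Delta(Y)}\prod_{j=1}^ny_j^{N+\frac12}\,\e^{\frac23y_j^3}.
\end{equation}
In particular $\tau_n=\cZ_n(Y)$, up to a constant factor, when all $\mathrm{Re}\,y_j>0$ and all $\la_j\in II\cup III$.
\end{theorem}
\end{shaded}

The condition $\la_j\in II\cup III$ can always be met by moving the rays. For other positions of the $y_j$, the right side of \eqref{tauW} is the extended partition function of \cite{BR}.

\subsection{The limiting tau function}\label{introlim}

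Bertola and Ruzza compute the correlators through a tau function $\tau(\T)$, obtained by replacing $E$ with $\e^\Theta$, where
\[
\Theta:=\vartheta+\sum_{k\ge1}T_ky^k\theta_k,\qquad\theta_k:=\diag(0,(-1)^k,1).
\]
Only the expansion of the solution at $\la=\infty$ and $\T=0$ enters. This is a formal series $\Gamma=\la^SG\,\Phi(y;\T)\la^L$, where $\Phi=\one+\cO(y^{-1})$ has coefficients in $\C[[\T]]$, and
\begin{equation}\label{formalsys}
\Phi(y;0)=\Phi_0(y),\qquad\Phi(-y;\T)=\mathsf P\,\Phi(y;\T)\,\mathsf P,\qquad\pa_{T_k}(\Gamma\e^\Theta)=\Omega_k\,\Gamma\e^\Theta .
\end{equation}
Here $\mathsf P$ is the matrix of the transposition $(2\,3)$, and each $\Omega_k$ is polynomial in $\la$. The tau function is given by the Jimbo--Miwa--Ueno formula \cite{JMU}
\begin{equation}\label{JMU}
\pa_{T_k}\log\tau:=-\res_{\la=\infty}\Tr\bigl(y^k\,\Gamma^{-1}\pa_\la\Gamma\,\theta_k\bigr)\dd\la .
\end{equation}
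Our proof of Theorem \ref{thmA} does not involve $\tau(\T)$. The next statement shows that the theorem also holds when $\tau$ is used to define the correlators.

\begin{proposition}\label{propC}
For any formal series satisfying \eqref{formalsys}, the right side of \eqref{JMU} equals $\pa_{T_k}\log\cZ(\T)$.
\end{proposition}

We make no claim about the analytic convergence of $\tau_n$ as $n\to\infty$, which none of the three statements requires.

\subsection{Relation to earlier work}

The case $N=0$ of Theorems \ref{thmA} and \ref{thmB} goes back to \cite{BDY} and \cite{BC17}. For general $N$ the only proof we know is that of \cite{BR}. It obtains Theorem \ref{thmB} from a variational formula of \cite{BC15} and an inductive evaluation of a characteristic determinant. It then passes to the limiting problem, a step given there in outline. Finally it derives \eqref{npoint} by induction from the deformation equations, and \eqref{defP} from a differential equation of order nine.

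A second route is Zhou's cyclic formula for KP tau functions \cite[Theorem 5.3]{Zh}, proved by the boson--fermion correspondence; compare \cite{BE}. It needs the fermionic two-point kernel of the model. This kernel was computed for $N=0$ in \cite{Zh,BY}, and for polynomial potentials in \cite{GJYZ}. Z.~Wang \cite{Wa21} found it for $N=1$ from the Virasoro constraints, and left open both general $N$ and the comparison with \cite{BR}. For hermitian one-matrix models a direct proof of the cyclic formula is given in \cite{YZZ}.

Our proof has the outline of the second route, but it needs none of the theory behind it.
\begin{itemize}
\item The kernel is a sum that telescopes for every $N$, as in the Christoffel--Darboux formula. Its three boundary terms produce the $3\times3$ matrix $A$ (Lemma \ref{lemK}).
\item One interpolation argument leads from the Wronskian to all correlation functions (Lemma \ref{lemD}). The identities in that lemma are known: they are the Miwa form of the Sato--Segal--Wilson determinant \cite{SW,Ko92} and the generalized Fay identity (see \cite[Chapter 5]{EKR}). The passage from the latter to the cyclic formula is also standard. We prove all three.
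\item The hypergeometric series come from factoring a cubic (Lemma \ref{lemP}). Related substitutions appear for Airy functions in \cite{Ok}, and an integral for the one-point function appears in \cite{BH}.
\end{itemize}
From \cite{BR} we keep the idea of differentiating the one-point function, and the description of $\Psi^{-1}$ by the adjoint equation. We also follow \cite{Be,BR} in turning \eqref{deftau} into residues. What changes in the proof of Theorem \ref{thmB} is that we write $\Gamma^{-1}$ down and read the residue from it. For general results in the spirit of Proposition \ref{propC}, see \cite{CW}.

\paragraph{Organization of the paper.}
Section \ref{secA} contains the whole proof of Theorem \ref{thmA}. Theorem \ref{thmB} is proved in Section \ref{secB}, and Proposition \ref{propC} in Section \ref{secC}.

\section{Correlation functions: proof of Theorem \ref{thmA}}\label{secA}

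\paragraph{The Wronskian.}
We first recall the standard reduction of the integral \cite{Ko92,KMMMZ,Al}. Let
\[
f_s(\la):=\frac1{\ii\sqrt{2\pi}}\int_{1-\ii\infty}^{1+\ii\infty}u^{-s}\e^{\frac{u^3}3-\la u}\,\dd u .
\]
Differentiation and integration by parts give
\begin{equation}\label{frec}
\pa_\la f_s=-f_{s-1},\qquad\la f_s=f_{s-2}-sf_{s+1}.
\end{equation}
Move the contour to $u=y(1+w)$, $w\in\ii\R$. As $y\to+\infty$, Laplace's method gives
\begin{equation}\label{defF}
f_s(y^2)\sim\frac{\e^{-\frac23y^3}}{\sqrt2\,y^{s+\frac12}}F_s(y),\qquad
F_s(y):=\exp\Bigl(-\frac{\pa_w^2}{4y^3}\Bigr)\Bigl[(1+w)^{-s}\e^{\frac{y^3w^3}3}\Bigr]_{w=0}\in1+y^{-3}\C[[y^{-3}]].
\end{equation}
For $j\in\mathbb Z$ we put
\begin{equation}\label{defpq}
p_j(y):=y^jF_{N-j}(y),\qquad q_j(y):=y^{-j-1}F_{j+1-N}(-y).
\end{equation}

Take $y_j>0$ and set $U=Y-\ii M$ in \eqref{Zn}. The exponent becomes $\Tr(\frac13U^3-Y^2U+\frac23Y^3)$. The integrand is holomorphic, with Gaussian decay, while the hermitian part of $U$ stays positive definite. So we may shift the domain to $U\in\one-\ii H_n$. The Harish-Chandra--Itzykson--Zuber formula \cite{IZ}, combined with Andr\'eief's identity, states that for rapidly decreasing $h$ and $\Lambda=\diag(\la_1,\dots,\la_n)$
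\[
\int_{H_n}\det h(M)\,\e^{\ii\Tr\Lambda M}\dd M=\frac{c_n}{\Delta(\Lambda)}\det\Bigl[\int_\R x^{j-1}h(x)\e^{\ii\la_ix}\dd x\Bigr]_{i,j=1}^n ,
\]
where $c_n$ depends only on $n$. The Gaussian integral in \eqref{Zn} is a constant times $\prod_iy_i^{-1/2}\prod_{i<j}(y_i+y_j)^{-1}$. Hence
\begin{equation}\label{wronsk}
\cZ_n(Y)=\frac{\det[f_{N-j+1}(\la_i)]_{i,j=1}^n}{\Delta(Y)}\prod_{i=1}^n\sqrt2\,y_i^{N+\frac12}\e^{\frac23y_i^3}\ \sim\ \frac{\det[p_{j-1}(y_i)]_{i,j=1}^n}{\Delta(Y)} .
\end{equation}
The constant is fixed by $\cZ_n\to1$ for large $Y$, and the equality extends to $\mathrm{Re}\,y_j>0$ by analyticity.

\subsection{The kernel}

Introduce a row vector and a column vector,
\[
\ell:=(Np_{-1},\,p_1,\,p_0),\qquad r:=(q_0,\,q_{-1},\,q_{-2})^\top .
\]
The second relation in \eqref{frec} becomes
\begin{equation}\label{pqrec}
y^2p_j=p_{j+2}+(j-N)p_{j-1},\qquad y^2q_j=q_{j-2}+(j+1-N)q_{j+1}.
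\end{equation}
The first becomes $\pa_yp_j=(2y^2+\frac{2N+1}{2y})p_j-2yp_{j+1}$ and $\pa_yq_j=2yq_{j-1}-(2y^2+\frac{2N-1}{2y})q_j$. With $\cA$ as in \eqref{bare}, these relations give
\begin{equation}\label{lrode}
\pa_y\ell=\ell\Bigl(2y^2+\frac{2N+1}{2y}-2y\cA\Bigr),\qquad\pa_yr=\Bigl(2y\cA-2y^2-\frac{2N-1}{2y}\Bigr)r .
\end{equation}

\begin{lemma}\label{lemK}
There is a series $B\in(xz)^{-1}\C[[x^{-1},z^{-1}]]$ such that, as series in $z^{-1}$,
\begin{equation}\label{kernel}
K(x,z):=\sum_{j\ge0}p_j(x)q_j(z)=\frac{\ell(x)\,r(z)}{z^2-x^2}=\frac1{z-x}+B(x,z).
\end{equation}
\end{lemma}

\begin{proof}
Write $p_j=p_j(x)$ and $q_j=q_j(z)$. By \eqref{pqrec},
\[
(z^2-x^2)p_jq_j=\bigl[p_jq_{j-2}-p_{j+2}q_j\bigr]+\bigl[(j+1-N)p_jq_{j+1}-(j-N)p_{j-1}q_j\bigr].
\]
The sum over $j\ge0$ telescopes to $p_0q_{-2}+p_1q_{-1}+Np_{-1}q_0=\ell(x)r(z)$.

By \eqref{lrode}, the Laurent series $m_\pm:=\ell(y)r(\pm y)$ satisfy $\pa_ym_+=y^{-1}m_+$ and $\pa_ym_-=(4y^2+y^{-1})m_-$. Looking at leading terms, we get $m_+=2y$ and $m_-=0$. Thus $\ell(x)r(z)-x-z$ vanishes for $z=\pm x$. Each of its homogeneous components is a Laurent polynomial in which the exponents of $x$ and $z$ are at most $1$. Such a component is therefore divisible by $z^2-x^2$, and in the quotient both exponents are at most $-1$.
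\end{proof}

\subsection{Interpolation}

Write $B=\sum_{j\ge0}b_j(x)z^{-j-1}$ and $g(x):=\exp(-\sum_kT_kx^k)$. Denote by $(\cdot)_+$ and $(\cdot)_-$ the parts of a series with nonnegative and negative powers of $x$. Define
\begin{equation}\label{defI}
\mathcal Ih:=g\,(h/g)_+=h-g\,(h/g)_-,\qquad\cD(\T):=\det\bigl[\delta_{ij}+[x^i]\,\mathcal Ib_j\bigr]_{i,j\ge0}.
\end{equation}
Give $T_k$ the weight $k$. Then $[x^i]\,\mathcal Ix^{-m}$ has weight $i+m$. So $\cD$ is a well-defined power series, and each of its coefficients involves finitely many coefficients of $B$.

\begin{lemma}\label{lemD}
For any $B\in(xz)^{-1}\C[[x^{-1},z^{-1}]]$ and $K=\frac1{z-x}+B$ we have, with determinants of size $n$,
\begin{align}
\cD(\T)&=\frac{\det[x_i^{j-1}+b_{j-1}(x_i)]}{\det[x_i^{j-1}]}&&\text{for }\ T_k=\frac1k\sum_{i=1}^nx_i^{-k},\label{miwa}\\
\cD(\T)&=\frac{\det[K(x_i,z_j)]}{\det[(z_j-x_i)^{-1}]}&&\text{for }\ T_k=\frac1k\sum_{i=1}^n(x_i^{-k}-z_i^{-k}).\label{fay}
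\end{align}
\end{lemma}

\begin{proof}
Each homogeneous component of these identities involves finitely many coefficients of $B$. We may therefore assume that $B$ is a polynomial in $x^{-1},z^{-1}$. Then $\cD$ is a polynomial, and we may take the $x_i,z_i$ to be distinct nonzero numbers. Let $\beta(\sum c_jx^j):=\sum c_jb_j$. The operator $\mathcal I\beta$ on $\C[[x]]$ has finite rank, and $\cD=\det(1+\mathcal I\beta)$. This determinant can be computed on any finite-dimensional space containing the range of $\mathcal I\beta$. In the two cases we have, and we set,
\[
g=\prod_i\Bigl(1-\frac x{x_i}\Bigr),\quad e_j:=x^{j-1};\qquad\qquad g=\prod_i\frac{1-x/x_i}{1-x/z_i},\quad e_j:=\frac1{z_j-x}.
\]
Let $h\in x^{-1}\C[x^{-1}]$. The first expression for $\mathcal Ih$ in \eqref{defI} shows that it has no pole at $0$. The second shows that it is rational, that its other poles are at most those of $g$, and that it is $\cO(g/x)$ at infinity. Hence $\mathcal Ih$ lies in $V:=\mathrm{span}(e_1,\dots,e_n)$. Moreover $(\mathcal Ih)(x_i)=h(x_i)$, because $g(x_i)=0$. In other words, $\mathcal I$ is Lagrange interpolation by elements of $V$.

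Using the values at $x_1,\dots,x_n$ as coordinates on $V$, we get
\[
\det(1+\mathcal I\beta)=\frac{\det[(e_j+\beta e_j)(x_i)]}{\det[e_j(x_i)]}.
\]
Finally, $\beta e_j=b_{j-1}$ in the first case, and $\beta e_j=B(\,\cdot\,,z_j)$ in the second.
\end{proof}

We apply this to the kernel \eqref{kernel}. Its coefficient of $z^{-j-1}$ is $x^j+b_j(x)$, and it is also $p_j$ plus a combination of $p_0,\dots,p_{j-1}$. Comparing \eqref{miwa} with \eqref{wronsk}, we conclude that
\begin{equation}\label{ZD}
\cZ(\T)=\cD(\T).
\end{equation}

\subsection{Products of the asymptotic series}

We use the stationary phase expansion \cite[Theorem 7.7.5]{Ho}. Let $\chi$ be smooth, with small support near $0\in\R^2$. Let the real smooth phase be $\frac12w^\top Hw+R(w)$, with $\det H<0$ and $R=\cO(|w|^3)$. Then, as $\kappa\to+\infty$,
\begin{equation}\label{statphase}
\int_{\R^2}\chi\,\e^{\ii\kappa(\frac12w^\top Hw+R)}\dd w\sim\frac{2\pi}{\kappa\sqrt{|\det H|}}\exp\Bigl(\frac{\ii}{2\kappa}\pa_w^\top H^{-1}\pa_w\Bigr)\bigl[\chi\,\e^{\ii\kappa R}\bigr]_{w=0}.
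\end{equation}

\begin{lemma}\label{lemP}
We have $F_{N+a}(y)F_{-N-b}(-y)=\sum_{k\ge0}P^k_{a,b}\,y^{-3k}$. Consequently $\cP_{a,b}=p_{-a}\,q_{-1-b}$ and
\begin{equation}\label{rankone}
A(\la)=r(y)\,\ell(y).
\end{equation}
\end{lemma}

\begin{proof}
Put $y^3=\ii\kappa$, and let $\chi$ be a cutoff function equal to $1$ near $(u,v)=(1,1)$. By \eqref{statphase} and \eqref{defF}, the product in question is the asymptotic expansion of
\[
\frac\kappa\pi\iint\chi(u,v)\,u^{-N-a}v^{N+b}\exp\Bigl(\ii\kappa\Bigl(\frac{u^3-v^3}3-(u-v)\Bigr)\Bigr)\dd u\,\dd v .
\]
The phase factors as $t\rho$, with $t=u-v$ and $\rho=uv+\frac{t^2}3-1$. These are local coordinates, with Jacobian $u+v$. Applying \eqref{statphase} in these coordinates, we find
\begin{equation}\label{prodC}
F_{N+a}(y)F_{-N-b}(-y)=\sum_{k\ge0}y^{-3k}\,[t^k]\,(-\pa_\rho)^kC\big|_{\rho=0},\qquad C:=\frac{2u^{-N-a}v^{N+b}}{u+v}.
\end{equation}
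To expand $C$, write $u=\sqrt\mu\,\e^\theta$ and $v=\sqrt\mu\,\e^{-\theta}$, so that $\mu=1+\rho-\frac{t^2}3$ and $t=2\sqrt\mu\sinh\theta$. With $s_j:=\frac{d+1+j}2$,
\[
C=\mu^{-s_0}\frac{\e^{-\sigma\theta}}{\cosh\theta}=\sum_{j\ge0}c_j\,t^j\mu^{-s_j},\qquad
c_j=\res_{\theta=0}\frac{2\e^{-\sigma\theta}\,\dd\theta}{(2\sinh\theta)^{j+1}}=\binom{\frac{j-1-\sigma}2}{j};
\]
the residue is evaluated in the variable $\e^{2\theta}-1$. By the binomial series, the coefficient of $y^{-3k}$ in \eqref{prodC} is
\begin{equation}\label{explicit}
\sum_{j+2l=k}\frac{c_j\,(s_j)_{k+l}}{3^l\,l!}.
\end{equation}
Let $k=2m+\epsilon$ with $\epsilon\in\{0,1\}$. After division by $(s_\epsilon)_{3m+\epsilon}$, the sum \eqref{explicit} becomes the coefficient of $Z^m$ in $\e^{Z/3}\sum_ic_{2i+\epsilon}Z^i/(s_\epsilon)_i$. Since
\[
c_{2i}=\frac{(\frac{1-\sigma}2)_i(\frac{1+\sigma}2)_i}{(-4)^i\,i!\,(\frac12)_i},\qquad
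c_{2i+1}=-\frac\sigma2\,\frac{(1-\frac\sigma2)_i(1+\frac\sigma2)_i}{(-4)^i\,i!\,(\frac32)_i},
\]
these two series are the right sides of \eqref{defP}.
\end{proof}

\subsection{Conclusion of the proof}

In \eqref{fay} take $x_i=y_i$ and $z_i=y_i+\varepsilon_i$. Multiply the $j$-th column of both determinants by $\varepsilon_j$, and then work modulo $\varepsilon_1^2,\dots,\varepsilon_n^2$. Now $T_k=\sum_i\varepsilon_iy_i^{-k-1}$. By \eqref{Sn} and \eqref{ZD}, $S_n$ is the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in $\log\cD$.

The numerator of \eqref{fay} has become $\det[\delta_{ij}+K_{ij}\varepsilon_j]$, where $K_{ij}=K(y_i,y_j)$ for $i\ne j$ and $K_{ii}=B(y_i,y_i)$. By Cauchy's determinant formula, the denominator has become
\[
\prod_{i<j}\frac{(x_i-x_j)(z_i-z_j)}{(z_i-x_j)(x_i-z_j)}=\exp\sum_{i<j}\frac{\varepsilon_i\varepsilon_j}{(y_i-y_j)^2}.
\]
Expanding $\log\det=\Tr\log$, we obtain for all $n\ge1$
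\begin{equation}\label{cyclic}
S_n=\frac{(-1)^{n-1}}n\sum_{i\in\mathfrak S_n}K_{i_1i_2}K_{i_2i_3}\cdots K_{i_ni_1}-\frac{\delta_{n,2}}{(y_1-y_2)^2}.
\end{equation}
For $n\ge2$, insert $K_{ij}=-\ell(y_i)r(y_j)/(\la_i-\la_j)$ and use \eqref{rankone}. This gives \eqref{npoint}.

For $n=1$, equations \eqref{cyclic}, \eqref{kernel}, \eqref{lrode} and $\ell(y)r(y)=2y$ give
\begin{equation}\label{Bdiag}
S_1=B(y,y)=\frac{\ell\,\pa_yr-1}{2y}=\ell\cA r-2y^2-\frac Ny .
\end{equation}
By \eqref{lrode} again, $\pa_y(y^{-1}\ell\cA r)=y^{-1}\ell(\pa_y\cA)r=2p_0q_{-1}=2\cP_{0,0}$. Since $P^0_{0,0}=1$ and $P^1_{0,0}=-N$, we get
\[
\pa_y(y^{-1}S_1)=2\sum_{k\ge2}P^k_{0,0}\,y^{-3k}.
\]
The series $y^{-1}S_1$ has no constant term, so integration gives \eqref{onepoint}. Theorem \ref{thmA} is proved.\qed

\section{The isomonodromic tau function: proof of Theorem \ref{thmB}}\label{secB}

From now on a prime denotes $\pa_\la$, and $\ev_1,\ev_2,\ev_3$ is the standard basis of $\C^3$.

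\subsection{The adjoint equation}

The equation $(\Psi^{-1})'=-\Psi^{-1}\cA$ says that
\begin{equation}\label{adjoint}
\Psi^{-1}=[\,\phi''-\la\phi,\ -\phi',\ \phi\,],\qquad\phi'''-\la\phi'+(N-1)\phi=0 .
\end{equation}
By \eqref{frec}, $f=f_N$ solves the same scalar equation. Hence the row $(f''-\la f,-f',f)\Psi$ is constant in each sector. The expansions of the solutions used in $II$ and $III$ are valid along $\R_+$. Letting $\la\to+\infty$ and using \eqref{defF}, we find that this row is $\ev_3^\top$. Thus $\phi_3=f_N$ in $II\cup III$, and the last assertion of Theorem \ref{thmB} follows from \eqref{tauW} and \eqref{wronsk}.

The scalar equation is invariant under $\la\mapsto\omega\la$, where $\omega=\e^{2\pi\ii/3}$. We can therefore repeat the argument along $\arg\la=\pm\frac{2\pi}3,\pm\frac{4\pi}3$. Up to nonzero constants, $\phi_2$ is $f_N(\omega\la)$ in $I\cup II$ and $f_N(\omega^{-1}\la)$ in $III\cup IV$, while $\phi_3$ is $f_N(\omega^{-1}\la)$ in $I$ and $f_N(\omega\la)$ in $IV$. These are the functions used in \cite{BR} to define the extended partition function.

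\subsection{Solution of the Riemann--Hilbert problem}

We have $\la^L\e^\vartheta\phi=G^{-1}\ev_3+\cO(y^{-1})$, and the expansions may be differentiated. Hence
\begin{equation}\label{growth}
\la^LE\,\phi^{(k)}=\Bigl(\cO(y^{-1}),\ -\frac{y^{k-n}}{\sqrt2}\bigl(1+\cO(y^{-1})\bigr),\ \frac{(-y)^{k-n}}{\sqrt2}\bigl(1+\cO(y^{-1})\bigr)\Bigr)^{\!\top}.
\end{equation}
Let $\mathcal V$ be the span of the vector functions $\phi,\phi',\dots,\phi^{(n-1)}$. By \eqref{growth} they are independent, and $\la^LEv=\cO(y^{-1})$ for $v\in\mathcal V$. At $\la_j$ only the entry $a_j$ of $E$ is singular, with a simple pole. So $Ev$ is regular at $\la_j$ exactly when $v_{a_j}(\la_j)=0$. The determinant of these $n$ conditions on $\mathcal V$ is $W$.

Suppose $W\ne0$. To each column of
\[
\bigl[\,\Pi(0)\Psi^{-1}\ev_1,\ -\phi^{(n+1)},\ \phi^{(n)}\,\bigr]
\]
add the element of $\mathcal V$ that makes it satisfy the $n$ conditions, and call the result $X$. Then $EX$ is analytic outside $\Sigma$. From $X_+=\widetilde M^{-1}X_-$ we get $(EX)_+=M^{-1}(EX)_-$. By \eqref{growth} and the expansion of $\Psi^{-1}\ev_1$,
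\[
\la^LEX=\bigl(G^{-1}+\cO(y^{-1})\bigr)\la^{-S}.
\]
Since $\det M=1$ and $\Tr(S+L)=0$, the function $\det(EX)$ is entire and tends to $1$. So it equals $1$, and $\Gamma=(EX)^{-1}$ solves Problem \ref{RHP}. This formula also shows that the expansion of $\Gamma$ can be differentiated, and that $\Gamma'=\cO(|\la|^{-1/2})$ at the origin.

Conversely, let $\Gamma$ be a solution. Then
\begin{equation}\label{liouville}
\text{for $v\in\mathcal V$, the vector $\Gamma Ev$ has no jump on $\Sigma$ and tends to $0$ at infinity.}
\end{equation}
If $W$ were zero, $\Gamma Ev$ would be entire for some nonzero $v\in\mathcal V$. It would then vanish, which is impossible because $\det\Gamma=1$.

\subsection{Computation of the tau function}

Fix $j$ and write $a=a_j$. Let $\eta=\pm y$ be the root of $\la$ that equals $y_j$ at $\la_j$, so that $E_{aa}=\e^{\frac23\eta^3}/\Pi(\eta)$. Put
\[
H:=D^{-1}\pa_{y_j}D=\diag\Bigl(\frac1{y_j},\frac1{y_j+y},\frac1{y_j-y}\Bigr),\qquad h:=\Tr(\Gamma^{-1}\Gamma'H).
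\]
Since $\pa_{y_j}M=MH_+-H_-M$, the integrand in \eqref{deftau} is $h_+-h_--\Tr(M^{-1}M'H_+)$. The last term vanishes, because $M$ is constant on $\R_-$ and unipotent triangular on the other rays.

At infinity the diagonal entries of $\Gamma^{-1}\Gamma'$ are $\cO(\la^{-1})$, and the first is $-N\la^{-1}+\cO(\la^{-3/2})$. Thus $h=-N/(y_j\la)+\cO(\la^{-3/2})$. The only pole of $h$ is $\la_j$, where $H_{aa}$ has residue $-2y_j$. The residue theorem in the four sectors gives
\begin{equation}\label{residues}
\pa_{y_j}\log\tau_n=\frac N{y_j}-2y_j\,(\Gamma^{-1}\Gamma')_{aa}(\la_j).
\end{equation}

Let $v\in\mathcal V$ be obtained by replacing the $j$-th row of the determinant $W$ with $(\phi(\la),\dots,\phi^{(n-1)}(\la))$. Then $v_{a_m}(\la_m)=0$ for $m\ne j$, while $v_a(\la_j)=W$ and $v_a'(\la_j)=\pa_{\la_j}W$. Put $\zeta:=(\la-\la_j)Ev$. By \eqref{liouville} and Liouville's theorem, $\Gamma\zeta$ is constant, so $\zeta'=-\Gamma^{-1}\Gamma'\zeta$. The vector $\zeta(\la_j)$ is a nonzero multiple of $\ev_a$. Therefore
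\[
-2y_j(\Gamma^{-1}\Gamma')_{aa}(\la_j)=\pa_\eta\log\zeta_a\big|_{\eta=y_j},\qquad\text{where}\quad
\zeta_a=-\frac{(\eta+y_j)\,\e^{\frac23\eta^3}\,v_a(\eta^2)}{\prod_{m\ne j}(y_m-\eta)} .
\]
Substituting in \eqref{residues}, we find
\[
\pa_{y_j}\log\tau_n=\frac{N+\frac12}{y_j}+2y_j^2+\pa_{y_j}\log\frac W{\Delta(Y)},
\]
which is \eqref{tauW}.\qed

\section{The limiting tau function: proof of Proposition \ref{propC}}\label{secC}

All series in this section are formal, and $\Psi$ denotes the formal solution of \eqref{bare}. We extend the kernel \eqref{kernel} to nonzero times, and show that its diagonal generates the derivatives of both $\log\tau$ and $\log\cZ$.

\paragraph{The kernel at time $\T$.}
Write $\Gamma=\Xi\,\diag(y^{-2N},y^{N-\frac12},y^{N-\frac12})$, where $\Xi:=\diag(1,1,y)\,G\,\Phi$. The symmetry in \eqref{formalsys} reads $\Xi(-y)=\Xi(y)\mathsf P$. Set
\[
\ell(y;\T):=\sqrt2\,y\,\ev_3^\top\Xi^{-1},\qquad r(y;\T):=\sqrt2\,\Xi\,\ev_3 .
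\]
At $\T=0$ these are the vectors of Section \ref{secA}. Indeed, they solve \eqref{lrode} and have the same leading terms, and a formal solution of \eqref{bare}, or of its adjoint, is determined up to a constant by its exponential factor.

Both vectors are $\cO(y)$, and $\ell(x;\T)r(z;\T)$ equals $x+z$ for $z=\pm x$. Dividing as in Lemma \ref{lemK}, we get
\[
K(x,z;\T):=\frac{\ell(x;\T)r(z;\T)}{z^2-x^2}=\frac1{z-x}+B(x,z;\T),\qquad B(x,z;\T)=\sum_{j\ge0}b_j(x;\T)z^{-j-1},
\]
with $b_j(x;\T)=\cO(x^{-1})$. On the diagonal,
\[
B(y,y;\T)=\frac{\ell\,\pa_yr-1}{2y}=2y\,(\Gamma^{-1}\Gamma')_{33}-\frac Ny .
\]
The entry $(\Gamma^{-1}\Gamma')_{22}$ is obtained from $(\Gamma^{-1}\Gamma')_{33}$ by $y\mapsto-y$. Hence the right side of \eqref{JMU} equals
\begin{equation}\label{target}
[y^{-k-1}]\,B(y,y;\T).
\end{equation}

\paragraph{Comparison with time zero.}
Let $\mathcal W:=\mathrm{span}(p_0,p_1,\dots)$, and keep $g(x)=\exp(-\sum_kT_kx^k)$. We claim that all coefficients of $g(x)K(x,z;\T)$, as a series in $\T$ and $z^{-1}$, lie in $\mathcal W$.

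Put $\la=x^2$ and $U:=\Psi\,(\Gamma\e^\Theta)^{-1}$. By \eqref{formalsys}, $U=\one$ at $\T=0$ and $\pa_{T_k}U=-U\Omega_k$. So the Taylor coefficients of $U$ in $\T$ are polynomial in $\la$. The same holds for the coefficients in $\T$ and $z^{-1}$ of $v:=U\,r(z;\T)/(z^2-\la)$. We have
\[
\ell(x;0)\,v=g(x)K(x,z;\T),\qquad\ev_1^\top\Psi^{-1}v=\la^N\,\frac{\ev_1^\top\Xi(x)^{-1}r(z;\T)}{z^2-x^2}=\cO(\la^{N-1}).
\]
The last bound holds because the numerator is $\cO(1)$ in $x$ and vanishes for $z=\pm x$.

Let $v_0(\la)$ be one of the coefficients of $v$. By \eqref{adjoint}, $\Psi^{-1}v_0$ is a linear combination of the vectors $\la^i\phi^{(m)}$, and
\[
\la\phi^{(m+1)}=\phi^{(m+3)}+(N-1-m)\phi^{(m)}.
\]
This relation reduces $\Psi^{-1}v_0$ to a combination of the $\phi^{(m)}$ with $m\ge0$ and the $\la^i\phi$ with $i\ge1$. Now $\phi_1''-\la\phi_1=(\Psi^{-1})_{11}\sim\la^N$, so $\phi_1\sim-\la^{N-1}$. The bound on the first component therefore excludes the terms $\la^i\phi$. By \eqref{frec} and \eqref{defF}, the third component then says that $\ell(x;0)v_0$ is a combination of the $p_m$ with $m\ge0$. This proves the claim.

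\paragraph{Conclusion.}
Truncate at an arbitrarily high weight in $\T$, so that $g$ becomes an invertible polynomial in $x$. With $\beta x^j=b_j(x;0)$, consider the operator $J=1+\mathcal I\beta$ on polynomials:
\[
Jc=g\,\bigl((c+\beta c)/g\bigr)_+ .
\]
The operator $J-1$ is nilpotent of finite rank, and $\det J=\cZ$ by \eqref{ZD}. Since $\mathcal W=(1+\beta)\C[x]$, the claim provides polynomials $c_j$ with $c_j+\beta c_j=g\,(x^j+b_j(x;\T))$. Using $\pa_{T_k}g=-x^kg$, we find
\[
Jc_j=g\,x^j,\qquad(\pa_{T_k}J)\,c_j=g\,\bigl(x^kb_j(x;\T)\bigr)_+ .
\]
Computing the trace in the basis $g\,x^j$, we obtain
\[
\pa_{T_k}\log\cZ=\Tr\bigl((\pa_{T_k}J)J^{-1}\bigr)=\sum_{j=0}^{k-1}[x^{j-k}]\,b_j(x;\T)=[y^{-k-1}]\,B(y,y;\T).
\]
This is \eqref{target}.\qed

\end{document}
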